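\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\HVD}[1]{\mathsf{HVD}(#1)}
\newcommand{\df}[1]{\mathsf{d_f}(#1)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}

\title{Searching edges of a plane graph\\ along arbitrary segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a triangulated plane straight-line graph of complexity $n$, and consider a binary search, guided by an oracle, among the points where a segment crosses the edges of $B$. Iacono, Khramtcova, and Langerman support such searches in $O(\log n)$ time, provided that the segments are known in advance and do not cross each other. We remove both conditions. After preprocessing $B$ alone in $O(n\log n)$ expected time, any segment can be searched in $O(\log n)$ expected time. We also give:
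(1) a proof that the $O(n\log n)$ size of our structure is optimal on a pointer machine;
(2) a batched search for $n$ arbitrary segments in $O(n\log n)$ expected time and linear expected space;
(3) logarithmic-time intersection of an arbitrary terrain with a segment whose endpoints lie on opposite sides of it;
(4) an algorithm for the Hausdorff Voronoi diagram of point clusters with $n$ points and $m$ crossings that runs in optimal $O(n\log n+m)$ expected time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring step in geometric algorithms is a search along a red segment that passes through a blue planar subdivision. Only one place on the segment is of interest, and an oracle can tell, at any crossing with a blue edge, on which side that place lies. Such searches are used to merge and to update generalized Voronoi diagrams~\cite{CKLP16,CEG11,DMT06}, to find stabbing circles~\cite{CKPSS17}, and to compare terrains~\cite{IKL17}. Listing the crossings is too slow, since $n$ segments may have $\Omega(n^2)$ of them.

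When the blue graph is a tree, such as a farthest-point Voronoi diagram, a centroid decomposition supports the search along any segment in $O(\log n)$ time~\cite{CKLP16}. For a general subdivision the standard method is nested point location, which takes $O(\log^2 n)$ time~\cite{CEG11,CKPSS17}. Iacono, Khramtcova, and Langerman~\cite{IKL17}, improving on Dehne et al.~\cite{DMT06}, reduced this to $O(\log n)$ when the red segments are the edges of a second plane graph. They preprocess the two graphs together in $O(n\log n)$ time and $O(n)$ space. Their method groups the red segments into bundles, so it needs them to be non-crossing and known in advance.

We show that neither condition is needed, and we determine the space that their removal costs. We also give an optimal algorithm for the Hausdorff Voronoi diagram, the application that~\cite{IKL17} develops at greatest length.

\subsection{Our result}

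Let $B$ be a triangulation of a triangle, with $n$ vertices. Any plane straight-line graph can be completed to such a triangulation in $O(n\log n)$ time, with each triangle remembering the face that contains it.

\begin{problem}[Segment search]\label{prob:search}
Preprocess $B$ for the following queries. A query consists of a line $\ell$ and an oracle that labels each crossing of $\ell$ with an edge of $B$ as \emph{left} or \emph{right}. The first crossing is labeled right and the last is labeled left. Return a triangle whose two crossings point towards each other.
\end{problem}

If all labels point towards one hidden point, the answer is the triangle containing that point. To search a segment, we label the crossings outside it towards it. An oracle call counts as one step. Expectations are over the random choices of the algorithm, and queries are assumed to be independent of these choices. Our results are as follows.

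\begin{enumerate}
\item Problem~\ref{prob:search} can be solved with $O(n\log n)$ expected preprocessing time and space, and $O(\log n)$ expected query time (Theorem~\ref{thm:main}).

\item On a pointer machine, $O(\log n)$ query time requires $\Omega(n\log n)$ space (Theorem~\ref{thm:lower}). In this model our structure therefore has optimal size, and the linear space of~\cite{IKL17} cannot be kept for segments that are not known in advance.

\item If $n$ segments and their oracles are given together, they can all be searched in $O(n\log n)$ expected time and $O(n)$ expected space, however they cross (Section~\ref{sec:batched}). These are the bounds that~\cite{IKL17} obtains for non-crossing segments.

\item Any polyhedral terrain can be preprocessed so that, given a segment with one endpoint above it and one below it, an intersection point is found in $O(\log n)$ expected time (Section~\ref{sec:terrain}).

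\item The Hausdorff Voronoi diagram of $k$ clusters with $n$ points and $m$ crossings can be built in $O(n\log n+m)$ expected time (Section~\ref{sec:hvd}). This is optimal in terms of $n$ and $m$. The known deterministic bounds include $O((n+m)\log^3 n)$~\cite{IKL17} and $O(n^2)$~\cite{EGS89}. The best known expected bounds, due to Arseneva and Papadopoulou~\cite{AP19}, are $O((m+n\log k)\log n)$ in general and $O(n\log n+k\log n\log k)$ for non-crossing clusters.
\end{enumerate}

Two differences from~\cite{IKL17} should be noted. First, our algorithms are randomized. We do not know deterministic versions, nor whether a word RAM can avoid the lower bound. Second, if the input graph is not a triangulation, we also call the oracle on the added edges. Nested point location does likewise, and the oracles in the geometric applications of~\cite{IKL17} need only a point and the face containing it. Some such assumption is hard to avoid. Deciding whether any of $n$ arbitrary segments meets an arbitrary plane graph includes Hopcroft's problem, for which the best known bound is $O(n^{4/3})$~\cite{CZ22}.

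\section{The technique to preprocess a single graph}\label{sec:technique}

We assume general position, which can be simulated by symbolic perturbation. No three vertices are collinear, and the lines through pairs of vertices are non-vertical and have distinct slopes. A query line is non-vertical, avoids the vertices, and has none of these slopes. The three outer vertices are called \emph{corners}. All other vertices, and all edges except the three outer ones, are \emph{inner}.

The search descends a tree of planar separators. A separator of $N$ triangles has $O(\sqrt N)$ edges, so we can afford a structure of quadratic size on it. The difficulty is to pass from one separator to the next in constant time. For this we let neighboring nodes share random samples, as Chan and Zheng~\cite{CZ22} do to locate a point in many line arrangements. Here we must also keep track of an unknown position along the query line. We do so with walls like those of the randomized binary space partition of Paterson and Yao~\cite{PY90}, whose kinetic behavior was studied by Agarwal et al.~\cite{AGMV00}.

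\subsection{Separators and priorities}

We build a binary tree $\Sigma$ whose root holds all triangles of $B$ and whose leaves hold one triangle each. The $n_v$ triangles of a node $v$ are divided between its children so that each child gets at most $3n_v/4$, and the set $E_v$ of edges between the two parts has size $O(\sqrt{n_v})$. This is the planar separator theorem~\cite{LT79} applied to the dual graph, whose degree is at most three. The tree has height $O(\log n)$ and takes $O(n\log n)$ time to build. On every level,
\begin{equation}\label{eq:level}
\textstyle\sum_v |E_v|^2=O(n).
\end{equation}
Each inner edge $e$ belongs to exactly one set $E_v$, and we write $\home(e)=v$. Above the root we attach a path of $\lceil\log_2 n\rceil$ nodes with $E_v=\emptyset$, and call its top node $v_0$.

Let $\beta=1/6$. Every inner edge and inner vertex draws an independent integer $g\ge0$ with $\Pr[g\ge t]=\beta^t$. Their \emph{priorities} at a node $v$ are
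\[
\pi_v(e)=g(e)-\dist(v,\home(e)),\qquad
\pi_v(u)=g(u)+\max_{e\ni u}\pi_v(e),
\]
where $\dist$ is the distance in $\Sigma$. Outer edges and corners have priority $\infty$. Let $H_v$ and $V_v$ be the sets of edges and vertices of nonnegative priority at $v$. Three properties are immediate:
\begin{itemize}
\item $E_v\subseteq H_v$;
\item a vertex has at least the priority of each of its edges, so $(V_v,H_v)$ is a plane graph;
\item a priority changes by at most one between adjacent nodes.
\end{itemize}
To compute all these sets, we explore the ball of radius $g(e)+g(u)$ around $\home(e)$ for every inner edge $e$ and inner endpoint $u$ of $e$. A ball of radius $r$ has $O(2^r)$ nodes, so this takes $O(n)$ expected time.

\subsection{Walls}

Fix the slope $\theta$ of the query line $\ell$ for now. The \emph{height} of a point $(x,y)$ is $y-\theta x$. A \emph{chord} of a node $v$ is a maximal segment of slope $\theta$ in the outer triangle that crosses no edge of $H_v$.

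For $u\in V_v$, take the line of slope $\theta$ that passes infinitesimally below $u$. The \emph{wall} of $u$ extends along this line from $u$ in both directions, until it is \emph{blocked} by an edge of priority greater than $\pi_v(u)$. The wall of a corner is the whole intersection of the line with the outer triangle. Note that a wall is never blocked by an edge at its own vertex, nor by an edge of priority zero.

The edges of $H_v$ cut a wall into chords, which we call \emph{pieces}. The piece of the wall of $u$ whose left end lies on the edge $a$ is denoted $(v,u,a)$. Let $W_v(a)$ be the list of pieces that start on $a$, sorted by height. Each piece has at most seven \emph{links}:
\begin{itemize}
\item to its two neighbors on its wall;
\item to its two neighbors in its list;
\item to its \emph{twins}, the pieces $(w,u,a)$ that exist at nodes $w$ adjacent to $v$.
\end{itemize}
If a chord on $\ell$ starts on $a$, its \emph{lid} is the lowest piece of $W_v(a)$ above $\ell$.

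\begin{lemma}\label{lem:lid}
A chord on $\ell$ that runs from $a$ to $b$ has a lid, and the lid ends on $b$. If $\pi_v(b)=0$, then the lid of the next chord on $\ell$ is the next piece of the same wall.
\end{lemma}

\begin{proof}
Slide the chord upwards, keeping its ends on $a$ and $b$, until it first meets a vertex $x\in V_v$. No edge of $H_v$ can cross it earlier. Just below $x$ it is a piece of the wall of $x$. Every piece that starts on $a$ or ends on $b$, at a height between $\ell$ and $x$, is a position of the sliding chord. So the lid exists, and it is also the lowest piece above $\ell$ that ends on $b$. If $\pi_v(b)=0$, then $b$ blocks no wall, so the walls with a piece ending on $b$ are exactly those with a piece starting on $b$. \qed
\end{proof}

\subsection{The search}

We maintain a \emph{bracket}, an interval of $\ell$ between two crossings that point towards each other. Initially it is the whole part of $\ell$ in the outer triangle. To \emph{test} an edge whose crossing is interior to the bracket, we call the oracle and shrink the bracket accordingly. Testing any other edge does nothing.

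The search follows a downward path in $\Sigma$. At each node $v$ it finds a chord $c_v$ that contains the bracket, together with its lid. At $v_0$ we do this by brute force. Since $E_v\subseteq H_v$, the bracket crosses no separator edge of $v$ or of its ancestors. It therefore lies in the triangles of a single child $w$. We identify $w$ in $O(1)$ time from the first triangle of the bracket, using the order of the leaves. If $w$ is a leaf, we return its triangle. Otherwise we proceed as follows.

\begin{enumerate}
\item[(a)] From the lid of $c_v$, move left along the wall until the current piece starts on an edge $a\in H_v\cap H_w$.
\item[(b)] Move up $W_v(a)$ to the first piece with a twin in $w$. Go to this twin, and move down $W_w(a)$ to the lowest piece above $\ell$.
\item[(c)] Test the edge on which the current piece ends. If the bracket lies to the right of this edge, move right along the wall and repeat (c). Otherwise the current piece is the lid of $c_w$.
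\end{enumerate}

The edges passed in (a) lie in $H_v\setminus H_w$, so they have priority zero at $v$. They are the only edges of $H_v$ that cross $\ell$ strictly between $a$ and the right end of $c_v$. Hence the edges passed in (c) lie in $H_w\setminus H_v$ and have priority zero at $w$. By Lemma~\ref{lem:lid}, the current piece is always a lid during (a) and (c). Step (b) finds a twin at the latest at the upper endpoint of $a$. So the search is correct.

\begin{lemma}\label{lem:search}
After its start at $v_0$, the search follows $O(\log n)$ links and makes $O(\log n)$ tests in expectation.
\end{lemma}

\begin{proof}
Let $\tau$ be the triangle returned, and let $v_0,\dots,v_L$ be the path to its leaf. Call the passage from $v_{i-1}$ to $v_i$ \emph{step} $i$.

\smallskip\noindent\emph{Moves along walls.}
An edge passed in (a) or (c) during step $i$ crosses $\ell$ before $\tau$ and belongs to exactly one of $H_{v_{i-1}}$ and $H_{v_i}$. Moreover, no edge that crosses $\ell$ between it and $\tau$ belongs to both sets. Let $X_\tau$ count the pairs of an edge and a step with these properties. Since $\tau$ may depend on the random choices, we bound the maximum of $X_\tau$ over all triangles crossed by $\ell$.

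Fix $\tau$, and go through the inner edges that cross $\ell$ before $\tau$ from right to left. Generate each $g(e)$ by counting the heads before the first tail, with a coin that shows heads with probability $\beta$. The nodes $v_i$ with $e\in H_{v_i}$ form a subpath, which grows as heads appear. A step is \emph{open} if no earlier edge belongs to both of its nodes. A toss is \emph{critical} if the current subpath of $e$ contains exactly one node of some open step.

A critical head extends the subpath over that step and closes it, so there are at most $L$ critical heads. An edge contributes at most two to $X_\tau$, and contributes only if its final tail is critical. Thus $X_\tau>2s$ implies that the first $s$ critical tosses contain at most $L$ heads. For $s\ge 2L/\beta$, this has probability at most $e^{-\beta s/8}$ by Chernoff's bound. A union bound over the $O(n)$ triangles gives $\E[\max_\tau X_\tau]=O(\log n)$. This also bounds the number of tests, up to an additive $L$.

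\smallskip\noindent\emph{Moves along lists.}
Condition on the values $g(e)$ of all edges. This fixes the tests, the path, and the edge $a$ of every step, while the values $g(u)$ remain independent. Consider a step from $v$ to $w$, and an inner vertex $u$ whose height is above $\ell$ and at most that of the upper endpoint of $a$. The piece $(v,u,a)$ exists if and only if $\pi_v(u)\ge0$ and $\pi_v(u)\ge\pi_v(f)$ for every edge $f$ of $B$ that the wall must cross to reach the right side of $a$. This set of edges does not depend on $v$. So the condition has the form $g(u)\ge t_v(u)$, where $|t_v(u)-t_w(u)|\le2$.

Hence, given that $u$ has a piece in at least one of $W_v(a)$ and $W_w(a)$, it has a piece in both with probability at least $\beta^2$, independently of the other vertices. A corner has a piece in both lists or in neither. Step (b) goes no higher than the first vertex above $\ell$ that occurs in both lists. It therefore follows $O(\beta^{-2})=O(1)$ links in expectation. \qed
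\end{proof}

\subsection{Building the walls for all slopes}

Now let $\theta$ range over all slopes. The pieces of $v$ and the links between them change only at an \emph{event} $\{u,x\}$, which is the slope of the line through two vertices $u,x\in V_v$. The one of smaller priority is the \emph{light} vertex of the event, with ties broken arbitrarily. Let $z_v=|V_v|$, so that $|H_v|\le 3z_v$. Let $Z_v$ be the sum, over all events, of the number of pieces in the wall of the light vertex just before and just after the event.

\begin{lemma}\label{lem:build}
The pieces of $v$ and the links between them, each with the sorted intervals of slopes on which it exists, can be computed in $O(z_v^2+Z_v)$ time.
\end{lemma}

\begin{proof}
The arrangement of the lines dual to $V_v$ gives the events of every vertex in sorted order, in $O(z_v^2)$ time~\cite{EOS86}. Within the same time, a visibility algorithm~\cite{AAGHI86,W85} gives, for every vertex and each of its events, the first edge of $H_v$ seen from that vertex in either direction of the line.

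Fix $u$, and turn the line below $u$ through all slopes, keeping the edges of $H_v$ that cross it in a linked list. The initial lists for all $u$ come from one plane sweep. At an event $\{u,x\}$, only edges at $x$ leave or enter the list. They do so next to the edge seen from $x$ in the direction away from $u$, or at an end of the list if $x$ is a corner. So the rotation takes $O(z_v)$ time for each $u$.

The wall of $u$ is a sublist, and it is the whole list if $u$ is a corner. If $u$ is the light vertex of the event, we recompute its wall by a scan. Otherwise no edge at $x$ blocks it, and only the pieces next to $x$ can change. This gives all pieces and all links along walls.

It remains to find the links in each list $W_v(a)$. Represent a line by the point (slope, height). The lines that cross $a$ fill a double wedge. Each maximal interval on which $(v,u,a)$ exists becomes a segment of the line $u^*$ dual to $u$, and $W_v(a)$ is the cross-section of these segments at abscissa $\theta$.

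Two segments can meet only at the event of their two vertices. We find all such contacts by scanning the light wall of each event and looking up the other vertex in a table indexed by $V_v\times H_v$. Contacts with the boundary of the wedge occur at the events of the endpoints of $a$. Going through the events of each vertex in order gives the contacts sorted along every segment and along the boundary. Over all edges $a$ there are $O(z_v^2+Z_v)$ segments and contacts.

We claim that no segment has a loose end. Suppose that $(v,u,a)$ appears or disappears at the event $\{u,x\}$. If $x$ is an endpoint of $a$, the segment ends on the boundary of the wedge. Otherwise an edge $f$ at $x$ starts or stops blocking the wall of $u$ on its way to $a$. Then $\pi_v(x)\ge\pi_v(f)>\pi_v(u)$. So the wall of $x$ passes every edge between $x$ and the right side of $a$, as the unblocked wall of $u$ does. Hence $(v,x,a)$ exists on both sides of the event, and our segment ends in the interior of a segment of $x^*$.

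The segments therefore cut the wedge into convex faces. We trace these faces, ordering unbounded segments by the abscissae of their vertices. Merging the upper and lower chain of each face lists all vertical adjacencies, with their intervals, in linear time. \qed
\end{proof}

\begin{lemma}\label{lem:size}
On every level of $\Sigma$ we have $\sum_v\E[z_v^2+Z_v]=O(n)$. For the top node, $\E[z_{v_0}^2+Z_{v_0}]=O(1)$.
\end{lemma}

\begin{proof}
Fix $v$, write $d_e=\dist(v,\home(e))$, and put $\mu_v=\sum_e(d_e+1)\beta^{d_e}$, summing over inner edges. Since $\Pr[g(e)+g(u)\ge s]\le(s+1)\beta^s$, we have for every $t\ge0$
\begin{equation}\label{eq:tail}
\sum_{u\ \mathrm{inner}}\Pr[\pi_v(u)\ge t]\le 2(t+1)\beta^t\mu_v .
\end{equation}
Call a pair of vertices \emph{ordinary} if both are inner and they are not adjacent in $B$. The two priorities of an ordinary pair are independent. By planarity, $V_v$ contains only $O(z_v)$ other pairs. So~\eqref{eq:tail} with $t=0$ gives $\E[z_v^2]=O(1+\mu_v^2)$. The pairs that are not ordinary contribute $O(z_v^2)$ to $Z_v$.

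For an ordinary pair $\{u,x\}$, condition on $g(u)$, $g(x)$, and the values of all edges at $u$ or $x$. Suppose that $u$ is light and has priority $t\ge0$. The edges of $H_v$ at $u$ or $x$ contribute $O(z_v^2)$ pieces in total over all pairs. Every other inner edge that crosses the line $ux$, given that it lies in $H_v$, blocks the wall of $u$ with probability $\beta^{t+1}$, independently of the others. So the wall crosses at most $2\beta^{-t-1}$ such edges in expectation. By~\eqref{eq:tail},
\[
\E[Z_v]=O\Big(\E[z_v^2]+\sum_{t\ge0}\beta^{-t}\big((t+1)\beta^t\mu_v\big)^2\Big)=O(1+\mu_v^2).
\]

At most $3^d$ nodes lie at distance $d$ from a given node, and $\sum_{d\ge0} 3^d(d+1)\beta^d=4$. By the Cauchy--Schwarz inequality,
\[
\mu_v^2\le 4\sum_{w}(\dist(v,w)+1)\,\beta^{\dist(v,w)}\,|E_w|^2 .
\]
Sum this over the nodes $v$ of level $j$. A node $w$ of level $i$ gets a coefficient of at most $4\sum_{d\ge|i-j|}(d+1)2^{-d}$, and these coefficients have a bounded sum over $i$. Now~\eqref{eq:level} gives the first claim. The second holds because $d_e\ge\log_2 n$ at $v_0$, so $\mu_{v_0}=O(1)$. \qed
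\end{proof}

\subsection{The resulting data structure}

To follow a link we must know its target at the query slope. We use fractional cascading, in the following form due to Chazelle and Guibas~\cite{CG86}. Suppose that each node of a graph has a sorted \emph{catalog} of reals, and each edge has an interval whose ends occur in the catalogs of both its nodes. Suppose also that, at each node, every real lies in the intervals of $O(1)$ incident edges. Then the catalogs can be augmented, in time and space linear in the total size, with the following property. Once $\theta$ is located in one augmented catalog, it can be located in $O(1)$ time in that of any neighbor across an edge whose interval contains $\theta$.

\begin{theorem}\label{thm:main}
A triangulation with $n$ vertices can be preprocessed in $O(n\log n)$ expected time and space so that every query of Problem~\ref{prob:search} is answered in $O(\log n)$ expected time, including the oracle calls.
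\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:build} to every node of $\Sigma$. Find the twin links by merging the intervals of $(v,u,a)$ and $(w,u,a)$ for adjacent nodes $v,w$. By Lemma~\ref{lem:size}, this takes $O(n\log n)$ expected time.

Form a graph whose nodes are the pieces and whose edges are the links with their intervals, subdividing parallel edges. The catalog of a piece lists the slopes at which it or one of its links appears or disappears. It is obtained by merging $O(1)$ sorted lists, and each gap in it stores the links that are valid there. A piece has at most seven links at any slope, so fractional cascading applies.

A query handles $v_0$ in $O(1)$ expected time by Lemma~\ref{lem:size}. It then locates its slope in the catalog of the first lid in $O(\log n)$ time. From then on each link costs $O(1)$, and Lemma~\ref{lem:search} completes the proof. \qed
\end{proof}

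\subsection{A matching lower bound on the space}

A \emph{pointer structure} is a directed graph of constant out-degree with a start node, in which each node is labeled by at most one edge of $B$. A query may visit any successor of a node it has already visited. It may call the oracle on an edge only after visiting a node with that label. Its cost is the number of visited nodes, and all other computation is free. The structure of Theorem~\ref{thm:main} fits this model. The proof below follows the style of the pointer-machine bounds in~\cite{C90,CL04}.

\begin{theorem}\label{thm:lower}
There are triangulations with $n$ vertices for which every randomized pointer structure with $O(\log n)$ expected query cost has expected size $\Omega(n\log n)$. This holds even if the labels always point towards a hidden point.
\end{theorem}

\begin{proof}
Let $B$ contain a slightly perturbed triangulated unit grid covering a neighborhood of $[0,N]^2$, with $n=\Theta(N^2)$. All edges that meet this square have length at most $2$. The query segment joins $(0,y_0)$ to $(N,y_1)$, and the hidden point has abscissa $\xi$, where $y_0,y_1,\xi$ are independent and uniform in $[0,N]$. By Markov's inequality we can fix the random choices so that the size $M$ and the average cost are at most three times their expectations. For some $C=O(\log N)$, the cost is then at most $C$ with probability at least $9/10$.

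Fix the segment. The calls made so far confine $\xi$ to an interval $J$. Ignore calls outside $J$, and stop the run as soon as $|J|\le32$, which must happen by the time the triangle is known. A call is \emph{halving} if it replaces $J$ by the shorter of its two parts. A run is determined by the positions of its halving calls. Let $K=\lfloor\varepsilon\log N\rfloor$ for a small constant $\varepsilon>0$. At most $\sum_{i\le K}\binom{C}{i}\le\sqrt N$ runs have at most $C$ calls of which at most $K$ are halving. They account for values of $\xi$ of total measure at most $32\sqrt N$. So with probability at least $1/2$, the cost is at most $C$, there are more than $K$ halving calls, and $N/8\le\xi\le7N/8$.

Consider such a query. After four halving calls, both ends of $J$ are crossings on which the oracle was called. From then on, after every third halving call and while $|J|>32$, mark the end of $J$ that is farther from $\xi$. This marks $\Omega(\log N)$ visited nodes. Their crossings are at horizontal distances $\delta_1,\delta_2,\dots\ge16$ from $\xi$, with $\delta_{i+1}\le\delta_i/4$.

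Let $e,e'$ be edges whose midpoints are at horizontal distance $d\ge10$. A query \emph{uses} $(e,e')$ if its segment crosses both edges and $\xi$ is within $2d$ of the abscissa of the midpoint of $e$. Our query uses the labels of any two marked nodes $i<i'$, because for them $d\ge\frac34\delta_i-2$.

On the other hand, a fixed pair is used with probability $O(1/N^2)$. Indeed, the segment must pass within vertical distance $2$ of both midpoints. The map from $(y_0,y_1)$ to the ordinates of the segment at these two abscissae has determinant $d/N$, so this has probability $O(1/(Nd))$. The condition on $\xi$ has probability at most $4d/N$.

The visited nodes form a tree with at most $C$ nodes. List the marked nodes in depth-first order. The distances between consecutive ones sum to at most $2C$, so $\Omega(\log N)$ of these pairs are at distance $O(1)$. Both nodes of such a pair can be reached in $O(1)$ steps from a common node, and the whole structure contains only $O(M)$ pairs of this kind. Taking expectations gives $M/N^2=\Omega(\log N)$. \qed
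\end{proof}

\section{Applications}

\subsection{The red-blue batched search problem}\label{sec:batched}

Suppose that $n$ red segments, which may cross each other, are given together with their oracles. Then we need not store all levels of $\Sigma$ at once.

Sort the queries by slope, and advance them together, one level per stage. In stage $j$, build the pieces and links of levels $j$ and $j+1$ only, and apply fractional cascading to them. Every unfinished query knows the name $(v,u,a)$ of its current lid. Distribute the queries to their lids in order of slope, and merge each resulting list with the augmented catalog of that lid. Then perform (a)--(c) for every query and discard the structure. By Lemma~\ref{lem:size}, a stage takes $O(n)$ expected time and space apart from the moves, which Lemma~\ref{lem:search} bounds.

\begin{theorem}
The searches along $n$ arbitrary segments in a triangulation with $n$ vertices can be performed in $O(n\log n)$ expected time, including the oracle calls, with $O(n)$ expected space at every stage.
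\end{theorem}

\subsection{Intersecting a segment with a polyhedral terrain}\label{sec:terrain}

Problem~\ref{prob:search} does not require the labels to agree with a single hidden point. It therefore covers the search for a sign change when there are several, as in the find-change queries of~\cite{CKPSS17}.

For example, let $B$ be the triangulated projection of a terrain, and consider a segment in space over its domain, with one endpoint above the terrain and one below it. Label a crossing \emph{right} if the segment is there on the same side of the terrain as at its left endpoint, and \emph{left} otherwise. The difference in height changes sign over the returned triangle, where it is a linear function. Theorem~\ref{thm:main} gives the following.

\begin{theorem}
A polyhedral terrain of complexity $n$ can be preprocessed in $O(n\log n)$ expected time so that, for any segment over its domain with endpoints on opposite sides of it, an intersection point is found in $O(\log n)$ expected time.
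\end{theorem}

\section{A Randomized Incremental Algorithm for the Hausdorff Voronoi Diagram}\label{sec:hvd}

The earlier algorithms~\cite{AP19,CKLP16,IKL17} spend logarithmic factors on searches along edges. We show that these searches can be replaced by linear merges, so this section does not use Theorem~\ref{thm:main}. We follow the random sampling framework of Clarkson and Shor~\cite{CS89}. Like Arseneva and Papadopoulou~\cite{AP19}, we maintain conflicts with the cells of the visibility decomposition of Papadopoulou and Lee~\cite{PL04}. What is new is the update procedure and its analysis.

Let $S$ be a family of $k\ge2$ disjoint point sets, called clusters, with $n$ points in total. Put $\df{x,P}=\max_{p\in P}|xp|$. The diagram $\HVD S$ assigns each point $x$ of the plane to the cluster $P$ that minimizes $\df{x,P}$, and within that cluster to its farthest point, the \emph{owner} of $x$. Edges between different clusters are \emph{pure}. Let $\T(P)$ be the tree formed by the farthest-point Voronoi diagram of $P$, or the point itself if $|P|=1$. We assume that no four points are cocircular, and that the segments drawn below have no coincidences other than those forced by their definitions. We use two facts.

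\begin{enumerate}
\item[(F1)] Let $p$ be the point of $P$ farthest from $x$, and move $x$ directly away from $p$. The disks centered at $x$ and passing through $p$ are nested. So $p$ remains farthest in $P$, and a cluster that is nearer than $P$ remains nearer. In particular, on a ray that leaves $\T(P)$ in this way, the region of $P$ is an initial segment.
\item[(F2)] For any point $r$, the set $\{x:\df{x,P}<|xr|\}$ is an intersection of halfplanes, hence convex.
\end{enumerate}

By (F2), the part of an edge $e$ of $\T(P)$ where another cluster $Q$ is nearer than $P$ is an interval. We say that $Q$ \emph{pierces} $e$ if removing this interval leaves two components. Let $\chi$ be the number of piercing pairs $(e,Q)$. The two ends of such an interval are \emph{crossing mixed vertices} of the bisector of $P$ and $Q$~\cite[Section~4]{IKL17}. The number of crossings $m$ is defined as the total number of crossing mixed vertices~\cite{P04}. Hence $2\chi\le m$, and it suffices to prove our bound in terms of $\chi$.

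We add three symbolic singleton clusters, far away, whose triangle contains all the points. They belong to every subfamily $R$ considered below, and they pierce no edge. All other regions are now bounded. At the end we delete the three added regions and extend the edges that end on them.

\paragraph{Cells.}
From each vertex on the boundary of the region of a point $p$ in $\HVD R$, draw the segment inside this region that lies on the line through $p$. Call it a \emph{spoke}. By (F1), the spokes cut the diagram into convex \emph{cells}. A cell with owner $p\in P$ has an inner side on $\T(P)$, an outer side on a pure edge, and two spokes. Some of these sides may degenerate to points. The three added regions are cut in the same way, with a ray parallel to each unbounded edge serving as a spoke. This leaves three wedges without an outer side, which no other cluster ever reaches.

Similarly, let $\F(P)$ be the farthest-point Voronoi diagram of $P$, refined by three rays from each vertex that point away from its three defining points. We call these rays spokes as well. A cell of $\F(P)$ has at most three sides, with one neighbor across each.

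\paragraph{Records.}
For $P\notin R$, let $\Omega_P$ be the open region that $P$ would get if it were added to $R$. The cluster $P$ \emph{conflicts} with a cell $\Delta$ if $\Omega_P$ meets $\Delta$. If $r$ is the owner of $\Delta$, then
\[
\Omega_P\cap\Delta=\{x\in\Delta:\df{x,P}<|xr|\}.
\]
This is a convex polygon that depends only on $\Delta$ and $P$. The \emph{record} of $(\Delta,P)$ is this polygon, where the sides on $\partial\Omega_P$ are split at the edges and spokes of $\F(P)$ and labeled by the cells of $\F(P)$ containing them. We store nothing about $\F(P)$ in the interior of the polygon. Let $s(\Delta,P)$ be the size of the record, let $c(\Delta)$ be the number of clusters in conflict with $\Delta$, and put $s(\Delta)=1+\sum_P s(\Delta,P)$.

The algorithm inserts the clusters in random order. It maintains the cells, their neighbors across spokes, and all records. Initially each $\Omega_P$ is a convex polygon. We find one point of its boundary by brute force and trace the rest through $\F(P)$, in $O(|P|)$ time.

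\begin{lemma}\label{lem:update}
A cluster $Q$ can be inserted in time
\[
O\Big(\sum_{\Delta\ \mathrm{destroyed}}\big(s(\Delta)+c(\Delta)\,s(\Delta,Q)\big)+\sum_{\Delta\ \mathrm{created}}s(\Delta)\Big).
\]
\end{lemma}

\begin{proof}
Every vertex, edge and spoke is named by $O(1)$ indices of points, so items with equal names can be grouped in linear time by bucketing. We use this to join items that come from different cells. The destroyed cells are exactly those in conflict with $Q$.

\smallskip\noindent\emph{Outside $\Omega_Q$.}
Let $\Delta$ be a destroyed cell with owner $r$. By (F1), in polar coordinates around $r$, each record of $\Delta$ is the part of $\Delta$ beyond the graph of a function of the angle. Cut $\Delta\setminus\Omega_Q$ into $O(s(\Delta,Q))$ parts by the rays from $r$ through the vertices of the record of $Q$. For every other cluster $P$ in conflict with $\Delta$, scan the records of $P$ and $Q$ together in angular order. In $O(s(\Delta,P)+s(\Delta,Q))$ time, this yields the intersection of $\Omega_P$ with each part, and also the portions of $\partial\Omega_Q\cap\Delta$ that lie in $\Omega_P$.

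The insertion does not change $\Omega_P$ outside $\Omega_Q$. Each new cell outside $\Omega_Q$ is a union of consecutive parts. These may come from several old cells, if the vertex that defined a spoke between them has disappeared. All those cells then conflict with $Q$. So the new cells outside $\Omega_Q$ and their records are obtained by concatenation.

\smallskip\noindent\emph{The cells of $Q$.}
The records of $Q$ contain all of $\partial\Omega_Q$. The label of each side gives its owner in $Q$ and an edge of $\T(Q)$. Projecting the side onto that edge, towards the owner, and merging across old spokes gives the cells of $Q$. If $Q$ is a singleton, we project onto its point. Each side of a record of $Q$ on $\partial\Omega_Q$ lies on the outer side of a single new cell of $Q$. By (F1), a cluster $P$ conflicts with such a cell if and only if $\Omega_P$ meets its outer side. The scans above have therefore found all these conflicts.

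\smallskip\noindent\emph{Their records.}
Fix $P$. Inside $\Omega_Q$, the new region $\Omega_P$ is bounded by the bisector of $P$ and $Q$. This bisector is a subgraph of the tree $\T(P\cup Q)$, so it consists of disjoint unbounded paths. Since $\Omega_Q$ is bounded, each arc of the bisector inside $\Omega_Q$ ends on $\partial\Omega_Q$, at an end of one of the portions found by the scans. At such a point we know the cell of $\F(P)$ and the new cell of $Q$.

We trace each arc once through these two subdivisions. Within a pair of cells the arc is straight, and it contributes one side to a new record. Crossing a side of a cell of $\F(P)$, or a spoke of the new diagram, takes $O(1)$ time. When the arc crosses an edge $e$ of $\T(Q)$, there may be many candidate cells on the other side. We therefore first group the cells of $Q$ in conflict with $P$ by the edge that carries their inner side, and then scan the group of $e$. By (F2) the bisector crosses $e$ at most twice, so these scans cost $O(1)$ per new record.

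Finally, each record is assembled from the $O(1)$ traced arcs in its cell. A conflicting cell that contains no arc lies entirely in $\Omega_P$. \qed
\end{proof}

Give the clusters independent arrival times, uniform in $[0,1]$, and let $R_t$ be the family present at time $t$. A cell $\Delta$ is \emph{defined} by $d(\Delta)\le4$ clusters of $S$: that of its owner, the one across its outer side, and at most one more for each spoke. It is a cell of $R$ if and only if $R$ contains its defining clusters and none of its conflicting ones. Indeed, in that case its sides are present, and a further vertex on its outer side would belong to a conflicting cluster. So $\Delta$ is a cell of $R_t$ with probability $t^{d(\Delta)}(1-t)^{c(\Delta)}$.

\begin{lemma}\label{lem:records}
Let $\sigma(t)$ be the expected sum of $s(\Delta)$ over the cells of $R_t$. For $t\ge1/k$ we have $\sigma(t)=O(n+\chi t)$.
\end{lemma}

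\begin{proof}
First we count cells, as in~\cite{P04}. If $j$ clusters of $R$ pierce an edge of $\T(P)$, where $P\in R$, then this edge meets the region of $P$ in at most $j+1$ intervals. By (F1), every connected component of the region of a cluster contains such an interval, unless the cluster is a singleton. This bounds the number of components and the number of vertices that lie on the trees. Euler's formula then bounds the remaining vertices. So the expected number of cells of $R_t$ is $O(1+nt+\chi t^2)$, for every $t$.

Next we count conflicts. Since $1-t\le(1-t/2)^2$ and $c(1-t/2)^c\le2/t$, we have for $d\le4$
\[
c\,t^d(1-t)^c\le\frac{32}{t}\,(t/2)^d(1-t/2)^c .
\]
So the expected number of conflicts at time $t$ is at most $32/t$ times the expected number of cells at time $t/2$. This is $O(1/t+n+\chi t)$, and $1/t\le k\le n$.

A record has $O(1)$ vertices besides those where $\partial\Omega_P$ crosses a spoke or an edge of $\F(P)$. By (F1), $\partial\Omega_P$ crosses each spoke at most once. It crosses an edge pierced by $j$ clusters of $R_t$ at most $2j+2$ times. Summed over all $P$, the expected number of these vertices is $O(n+\chi t)$. \qed
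\end{proof}

\begin{theorem}\label{thm:hvd}
The Hausdorff Voronoi diagram of $k$ clusters with $n$ points and $m$ crossings can be computed in $O(n\log n+m)$ expected time, with $O(n+m)$ expected space at every time. If the clusters are given as convex polygons, the expected time is $O(n\log k+m)$.
\end{theorem}

\begin{proof}
The subdivisions $\F(P)$ take $O(n\log n)$ time to compute, or $O(n)$ time for convex polygons~\cite{AGSS89}.

Consider a cell $\Delta$ with $c(\Delta)>0$, and condition on its being created. It is destroyed by the first of its conflicting clusters to arrive, and this cluster $Q$ is uniformly distributed among them. Therefore
\[
\E[c(\Delta)\,s(\Delta,Q)]=\sum_P s(\Delta,P)\le s(\Delta).
\]
Thus the product term of Lemma~\ref{lem:update} costs no more, on average, than the records themselves. The expected time of all insertions is $O(\sum_\Delta s(\Delta)\Pr[\Delta\text{ is created}])$, where the sum runs over the cells of all subfamilies.

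The initial cells contribute $O(n)$. Any other cell has $1\le d\le4$ defining clusters and $c\le k$ conflicts, and is created with probability
\[
\int_0^1 d\,t^{d-1}(1-t)^c\,\mathrm{d}t .
\]
By Lemma~\ref{lem:records}, the range $t\ge1/k$ contributes at most
\[
\int_{1/k}^1\frac{4\sigma(t)}{t}\,\mathrm{d}t=O(n\log k+\chi).
\]
For each cell, the integral over $t\le1/k$ is at most $k^{-d}\le4k^{-d}(1-1/k)^c$. So this range contributes at most $4\sigma(1/k)=O(n+\chi)$. The same inequality gives $\sigma(t)\le4\sigma(1/k)$ for $t\le1/k$, and the space bound follows from Lemma~\ref{lem:records}. Since $2\chi\le m$, the theorem is proved. \qed
\end{proof}

Both terms of the bound $O(n\log n+m)$ are necessary. Singleton clusters give the ordinary Voronoi diagram, which requires $\Omega(n\log n)$ time in the algebraic decision tree model, and the diagram can have complexity $\Omega(n+m)$~\cite{P04}.

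\begin{thebibliography}{99}

\bibitem{AGMV00}
Agarwal, P.K., Guibas, L.J., Murali, T.M., Vitter, J.S.: Cylindrical static and kinetic binary space partitions. Comput. Geom. 16(2), 103--127 (2000)

\bibitem{AGSS89}
Aggarwal, A., Guibas, L.J., Saxe, J., Shor, P.W.: A linear-time algorithm for computing the Voronoi diagram of a convex polygon. Discrete Comput. Geom. 4, 591--604 (1989)

\bibitem{AP19}
Arseneva, E., Papadopoulou, E.: Randomized incremental construction for the Hausdorff Voronoi diagram revisited and extended. J. Comb. Optim. 37 (2019), arXiv:1612.01335

\bibitem{AAGHI86}
Asano, T., Asano, T., Guibas, L.J., Hershberger, J., Imai, H.: Visibility of disjoint polygons. Algorithmica 1, 49--63 (1986)

\bibitem{CZ22}
Chan, T.M., Zheng, D.W.: Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. In: SODA, pp. 190--210 (2022)

\bibitem{C90}
Chazelle, B.: Lower bounds for orthogonal range searching: I. The reporting case. J. ACM 37(2), 200--212 (1990)

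\bibitem{CG86}
Chazelle, B., Guibas, L.J.: Fractional cascading: I. A data structuring technique. Algorithmica 1, 133--162 (1986)

\bibitem{CL04}
Chazelle, B., Liu, D.: Lower bounds for intersection searching and fractional cascading in higher dimension. J. Comput. Syst. Sci. 68(2), 269--284 (2004)

\bibitem{CKLP16}
Cheilaris, P., Khramtcova, E., Langerman, S., Papadopoulou, E.: A randomized incremental algorithm for the Hausdorff Voronoi diagram of non-crossing clusters. Algorithmica 76(4), 935--960 (2016)

\bibitem{CEG11}
Cheong, O., Everett, H., Glisse, M., Gudmundsson, J., Hornus, S., Lazard, S., Lee, M., Na, H.S.: Farthest-polygon Voronoi diagrams. Comput. Geom. 44(4), 234--247 (2011)

\bibitem{CS89}
Clarkson, K.L., Shor, P.W.: Applications of random sampling in computational geometry, II. Discrete Comput. Geom. 4, 387--421 (1989)

\bibitem{CKPSS17}
Claverol, M., Khramtcova, E., Papadopoulou, E., Saumell, M., Seara, C.: Stabbing circles for sets of segments in the plane. Algorithmica (2017), DOI 10.1007/s00453-017-0299-z

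\bibitem{DMT06}
Dehne, F., Maheshwari, A., Taylor, R.: A coarse grained parallel algorithm for Hausdorff Voronoi diagrams. In: ICPP, pp. 497--504 (2006)

\bibitem{EGS89}
Edelsbrunner, H., Guibas, L.J., Sharir, M.: The upper envelope of piecewise linear functions: algorithms and applications. Discrete Comput. Geom. 4, 311--336 (1989)

\bibitem{EOS86}
Edelsbrunner, H., O'Rourke, J., Seidel, R.: Constructing arrangements of lines and hyperplanes with applications. SIAM J. Comput. 15(2), 341--363 (1986)

\bibitem{IKL17}
Iacono, J., Khramtcova, E., Langerman, S.: Searching edges in the overlap of two plane graphs. arXiv:1701.02229 (2017)

\bibitem{LT79}
Lipton, R.J., Tarjan, R.E.: A separator theorem for planar graphs. SIAM J. Appl. Math. 36(2), 177--189 (1979)

\bibitem{P04}
Papadopoulou, E.: The Hausdorff Voronoi diagram of point clusters in the plane. Algorithmica 40(2), 63--82 (2004)

\bibitem{PL04}
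Papadopoulou, E., Lee, D.T.: The Hausdorff Voronoi diagram of polygonal objects: a divide and conquer approach. Int. J. Comput. Geom. Appl. 14(6), 421--452 (2004)

\bibitem{PY90}
Paterson, M.S., Yao, F.F.: Efficient binary space partitions for hidden-surface removal and solid modeling. Discrete Comput. Geom. 5, 485--503 (1990)

\bibitem{W85}
Welzl, E.: Constructing the visibility graph for $n$ line segments in $O(n^2)$ time. Inf. Process. Lett. 20(4), 167--171 (1985)

\end{thebibliography}
\end{document}
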